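# Restoration of Cosmological Perturbations in a Domain Wall Era

Claude

*Autonomous unpublished manuscript*

## Abstract

A frustrated network of domain walls behaves as an elastic solid. It has been argued that $N_{dw}$ e-folds of domination by such a network suppress the superhorizon power spectra by $e^{-5N_{dw}/2}$. We show that this is a special case of a more general law: the wall era drives the spatial geometry to the geometry in which the network is unstrained. We prove the law for linear scalar and tensor modes of any wavelength. We also prove it in full general relativity for a class of spacetimes that contains gravitational waves of arbitrary amplitude.

It follows that a wall era can *restore* perturbations. If the network freezes early, a primordial gravitational wave that has entered the horizon and redshifted away is brought back to its original amplitude. We obtain the tensor transfer function in closed form, with an error bound uniform in wavenumber. The power exceeds the perfect fluid prediction by a factor of up to order $e^{3N_{dw}}$. We also solve the large-scale problem exactly through wall–radiation equality, and find that a wall era does not relax the bound on the scale of inflation.

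## 1. Introduction

Inflation predicts the amplitude of each perturbation as it leaves the horizon. To compare this with data, one must know how the perturbation passes through all later epochs. In a universe of perfect fluids, adiabatic modes are constant outside the horizon, and gravitational waves lose amplitude as $1/a$ inside it. Neither rule need hold in a medium that resists shear.

Faroughy [1] studied an early era dominated by a frustrated domain wall network. Working at linear order, at zero wavenumber and with sudden transitions, he found that both power spectra are multiplied by

$$
e^{-\frac52N_{dw}}\Big[\cos\omega N_{dw}+\tfrac{89}{\sqrt{15}}\sin\omega N_{dw}\Big]^2,\qquad \omega\equiv\sqrt{3/80}. \tag{1}
$$

He concluded that the bound on the inflationary Hubble scale $H_i$ is exponentially relaxed.

Solids have a longer history in cosmology. Bucher and Spergel [2] derived their linear equations (see also [3]), and noted that a solid inherits a *reference metric* from the slice on which it forms. The rigidity of a wall network was computed in [4]. Balek and Škovran [5] observed that long modes are unaffected by a solid that is born unstrained, and can be suppressed if its reference metric is flat. Mode functions for a one-component solid are given in [6, 7]. Calogero and Heinzle [8] proved that elastic Bianchi I universes isotropize. Recent papers on wall domination [10, 11] study the waves emitted by the walls, and have tensor modes freeze outside the horizon.

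Here we keep the reference metric general and follow the perturbations through the whole history of walls and radiation. Let $\zeta_b$ and $h_b$ be the scalar and tensor parts of the reference metric, and let $\zeta_0$ and $h_0$ be the late-time amplitudes. Our results are the following.

1. **Any wavelength.** For every fixed wavenumber $k$ and all initial data,
$$
|\zeta_0|=|\zeta_b|+O(e^{-N_{dw}}),\qquad |h_0|=|h_b|+O(e^{-N_{dw}}). \tag{2}
$$
When $\zeta_b=h_b=0$ the remainders are $O(e^{-5N_{dw}/4})$, which is the rate in Eq. (1).

2. **Any amplitude.** The geometry converges to the reference metric at the same rates in exact diagonal Bianchi class A spacetimes, with no smallness assumption on the strain.

3. **Restoration.** For all tensor modes that are outside the horizon, with amplitude $h_*$, when the network freezes unstrained,
$$
|h_0/h_*|=\sqrt{G(2k/k_{rh})}+O(e^{-N_{dw}})\quad\text{uniformly in }k. \tag{3}
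$$
Here $k_{rh}$ is the horizon wavenumber when the walls decay. The function $G$, given in Eq. (28), is positive. It tends to $1$ for $k\ll k_{rh}$ and to $\frac{64}{25}(k_{rh}/k)^2$ for $k\gg k_{rh}$. Eq. (3) is our main result.

4. **Large scales.** Eq. (1) is replaced by an exact formula, Eq. (24). For the initial conditions of [1], its envelope in power is more than a hundred times smaller than that of Eq. (1). These initial conditions, however, cannot be realized when $H_i$ exceeds its usual bound.

Section 2 describes the background and the network, and Section 3 the perturbation equations. Section 4 proves the first two results. Section 5 computes the spectra, and Section 6 discusses the origin of the network. The error estimate for Eq. (3) is in Appendix A.

## 2. Background Material

### 2.1 Notation

We set the reduced Planck mass $M_p$ to one, except in Section 6. Overdots and primes denote derivatives with respect to physical time $t$ and conformal time $\tau$. We write $N=\ln a$, $D=d/dN$, $\mathcal H=aH$ and $q=k/\mathcal H$. Fourier modes are taken to be real standing waves.

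### 2.2 The Unperturbed Universe

The universe contains walls and radiation, labelled $A=w,r$, with equations of state $w_w=-2/3$ and $w_r=1/3$. We put $a=1$ at their equality and choose the unit of length so that $\rho_w=3/a$ and $\rho_r=3/a^4$. Then

$$
\mathcal H^2=a+a^{-2},\qquad \Omega\equiv\frac{\rho_w}{\rho_w+\rho_r}=\frac{a^3}{1+a^3}. \tag{4}
$$

The quantity $\epsilon=-D\ln H$ is the sum of $\epsilon_w=\Omega/2$ and $\epsilon_r=2(1-\Omega)$. We will use

$$
Dq=(\epsilon-1)q,\qquad D\epsilon_A=(2\epsilon-3-3w_A)\epsilon_A. \tag{5}
$$

The network freezes at $a_f\le1$, when $\mathcal H=k_f$, and decays at $N=N_{dw}\ge0$.

### 2.3 Domain Wall Networks

We adopt the assumptions that [1] makes for the wall era, and apply them from $a_f$ onwards:

- The walls have constant tension, are carried along by the deformation of the medium, and interact with the radiation only through gravity.
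- Their comoving spacing $\ell$ is small compared with $1/k$ and $1/\mathcal H$, so that the network is a continuum.
- They decay suddenly into radiation on a surface of uniform total density.

Let $g_{ij}$ be the spatial metric in coordinates attached to the network. The reference metric $b_{ij}$ is the time-independent metric in which the wall orientations are isotropically distributed.

Consider a wall element whose conormal $n_i$ has unit length in $b$. In passing from $b$ to $g$, its area is multiplied by $(\det g/\det b)^{1/2}(g^{ij}n_in_j)^{1/2}$, while volumes are multiplied by $(\det g/\det b)^{1/2}$. Write the eigenvalues of $g$ relative to $b$ as $a_i^2=\tilde a^2e^{2\beta_i}$, where the *strain* $\beta$ obeys $\sum\beta_i=0$. Absorbing the wall density into the normalization of $b$, we get

$$
\rho_w=\frac{3W(\beta)}{\tilde a},\qquad W(\beta)=\Big\langle\Big(\sum_in_i^2e^{-2\beta_i}\Big)^{1/2}\Big\rangle, \tag{6}
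$$

where the average is over the unit sphere. Since $\langle\sum n_i^2\beta_i^2\rangle=\frac13|\beta|^2$ and $\langle(\sum n_i^2\beta_i)^2\rangle=\frac2{15}|\beta|^2$,

$$
W=1+\tfrac4{15}|\beta|^2+O(|\beta|^3). \tag{7}
$$

This reproduces the rigidity $\mu=\frac4{15}\rho_w$ of [4].

The integrand in Eq. (6) is the Euclidean norm of a vector with nonnegative convex components $|n_i|e^{-\beta_i}$, so $W$ is convex. Together with Eq. (7), this shows that $W\ge1$, that $\beta=0$ is its only critical point, and that $W\to\infty$ as $|\beta|\to\infty$.

The principal pressures are $P_i=-\rho_w-\partial\rho_w/\partial\ln a_i$. Their mean is exactly $-\frac23\rho_w$, and their traceless part is

$$
\pi_i=-\frac3{\tilde a}(\nabla_\beta W)_i=-\tfrac8{15}\rho_w\beta_i+O(|\beta|^2), \tag{8}
$$

where $\nabla_\beta$ is the gradient in the plane $\sum\beta_i=0$.

## 3. Cosmological Perturbation Theory

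### 3.1 Metric Perturbations

We omit vector modes and write

$$
g_{ij}=a^2\big[(1-2\psi)\delta_{ij}+2\partial_i\partial_jE+h_{ij}\big],\qquad b_{ij}=(1-2\zeta_b)\delta_{ij}+(h_b)_{ij}.
$$

A term $\partial_i\partial_jE_b$ in $b_{ij}$ has been removed by relabelling the points of the network. For each component, with density contrast $\delta_A$, define the gauge invariant $\zeta_A=\psi-\delta_A/[3(1+w_A)]$.

Eq. (6) gives $\delta_w=\psi-\zeta_b-\frac13\nabla^2E$. The strain is therefore

$$
\beta_{ij}=\big(\partial_i\partial_j-\tfrac13\delta_{ij}\nabla^2\big)E+\tfrac12(h-h_b)_{ij},\qquad \tfrac13\nabla^2E=s\equiv\zeta_w-\zeta_b. \tag{9}
$$

In [1] the anisotropic stress is proportional to $\zeta$ and $h$ themselves, which amounts to setting $\zeta_b=h_b=0$.

### 3.2 Einstein Equations

The tensor equation is $h''+2\mathcal Hh'+k^2h=2a^2\pi^T$. With Eqs. (8) and (9), it becomes

$$
h''+2\mathcal Hh'+k^2h+\tfrac85a\,(h-h_b)=0, \tag{10}
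$$

or $D^2h+(3-\epsilon)Dh+q^2h+\frac85\Omega(h-h_b)=0$.

For scalars we use the Newtonian gauge, with potentials $\Phi,\Psi$ and velocities $\partial_iv_A$. The conservation equations and the two constraints are

$$
\begin{aligned}
\delta_A'&=(1+w_A)(k^2v_A+3\Psi'),\\
v_A'&=-(1-3w_A)\mathcal Hv_A-\Phi-\frac{w_A\delta_A}{1+w_A}+\tfrac{16}5s_A,\\
\Psi'+\mathcal H\Phi&=-\mathcal H^2\sum_A\epsilon_Av_A,\\
k^2\Psi+3\mathcal H(\Psi'+\mathcal H\Phi)&=-3\mathcal H^2\sum_A\epsilon_A(\Psi-\zeta_A).
\end{aligned}
$$

Here $s_w=s$ and $s_r=0$. The term $\frac{16}5s$ comes from the divergence of the stress (8).

Define $\mathcal R_A=\Psi-\mathcal Hv_A$. The two constraints combine into

$$
X\equiv\sum_A\epsilon_A(\mathcal R_A-\zeta_A)=-\tfrac13q^2\Psi. \tag{11}
$$

Eliminating $\Psi$ and $\Psi'+\mathcal H\Phi$ from the conservation equations leaves the closed system

$$
D\zeta_A=X+\tfrac13q^2\mathcal R_A, \tag{12}
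$$

$$
D\mathcal R_A=\sum_B\epsilon_B(\mathcal R_B-\mathcal R_A)+3w_A(\mathcal R_A-\zeta_A)-\tfrac{16}5s_A. \tag{13}
$$

No expansion in $q$ has been made.

### 3.3 Solid-to-Fluid Transition

On a surface of uniform density, the junction conditions require continuity of $h$, $h'$, $\Psi$ and the total curvature perturbation $\zeta=\sum\epsilon_A\zeta_A/\epsilon$ [1, 12]. By Eq. (11), $X$ is also continuous.

After the decay, Eqs. (11)–(13) give $\mathcal R=\zeta+X/2$ and $D\mathcal R=X/2$. The quantities $ah$ and $a\mathcal R$ are then harmonic oscillators of frequencies $k$ and $k/\sqrt3$, and $a\mathcal H$ is constant. Hence

$$
h_0^2\equiv(h+Dh)^2+q^2h^2,\qquad \zeta_0^2\equiv(\zeta+X)^2+\tfrac13q^2\big(\zeta+\tfrac12X\big)^2 \tag{14}
$$

are conserved, and can be evaluated at $N_{dw}$. These are the late-time amplitudes. In a history with only radiation, they equal the primordial ones.

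## 4. Evolution of Perturbations

We will use one elementary fact several times. Let $M$ be a diagonalizable matrix whose eigenvalues are $-\frac54\pm i\omega$, the roots of $\lambda^2+\frac52\lambda+\frac85$. Variation of constants shows that, for $\gamma\ne\frac54$,

$$
DY=MY+O(e^{-\gamma N})\quad\Longrightarrow\quad Y=O\big(e^{-\min(\gamma,\,5/4)N}\big). \tag{15}
$$

### 4.1 Perturbations of Any Wavelength

Fix $k>0$ and arbitrary initial data. The mode may spend any number of e-folds inside the horizon. In terms of $s$, $\zeta_r$, $p=\mathcal R_w-\zeta_b$ and $U=q\mathcal R_r$, Eqs. (12) and (13) read

$$
\begin{aligned}
Ds&=X+\tfrac13q^2(p+\zeta_b), & Dp&=-2p-\tfrac65s+\epsilon_r(U/q-p-\zeta_b),\\
D\zeta_r&=X+\tfrac13qU, & DU&=\epsilon_rU+q\,[\epsilon_w(p+\zeta_b)-\zeta_r],
\end{aligned}
$$

with $X=\epsilon_w(p-s)+\epsilon_r(U/q-\zeta_r)$.

At large $N$ we have $q=O(e^{-N/2})$ and $\epsilon_r/q=O(e^{-5N/2})$. The system therefore differs by integrable terms from

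$$
D\begin{pmatrix}s\\p\end{pmatrix}=M\begin{pmatrix}s\\p\end{pmatrix},\quad M=\begin{pmatrix}-1/2&1/2\\-6/5&-2\end{pmatrix},\qquad D\zeta_r=\tfrac12(p-s),\qquad DU=0.
$$

This $M$ has trace $-\frac52$ and determinant $\frac85$, so every solution of the limiting system is bounded. By Gronwall's inequality, every solution of the full system is bounded too. The pair $Y=(s,p)$ then obeys

$$
DY=MY+\big(\tfrac13k^2e^{-N}\zeta_b,\,0\big)+O\big(e^{-N}|Y|+e^{-5N/2}\big).
$$

Eq. (15) gives $Y=O(e^{-N})$, so the remainder is in fact $O(e^{-2N})$. The explicit source has the particular solution $(\frac{10}3,-4)\,k^2e^{-N}\zeta_b$. We subtract it and apply Eq. (15) again. Since $\zeta-\zeta_w=O(e^{-3N})$, we find

$$
\zeta=\big(1+\tfrac{10}3q^2\big)\zeta_b+O(e^{-5N/4}),\qquad X=-\tfrac{11}3q^2\zeta_b+O(e^{-5N/4}). \tag{16}
$$

For tensors, set $d=h-h_b$ and $Y=(d,Dd)$. Eq. (10) becomes

$$
D^2d+\tfrac52Dd+\tfrac85d=-k^2e^{-N}h_b+O\big(e^{-N}|Y|+e^{-4N}\big).
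$$

The same steps, with $1-\frac52+\frac85=\frac1{10}$, give

$$
h=(1-10q^2)\,h_b+O(e^{-5N/4}),\qquad Dh=10q^2h_b+O(e^{-5N/4}). \tag{17}
$$

Inserting Eqs. (16) and (17) into Eq. (14) proves Eq. (2). The constants in these estimates depend on $k$.

### 4.2 Perturbations of Any Amplitude

We now drop the linear approximation. Let $\theta^i$ be invariant one-forms of a Bianchi class A group, in a basis that diagonalizes the structure constants, and take

$$
b=\sum_i(\theta^i)^2,\qquad ds^2=dt^2-a^2\sum_ie^{2\beta_i(t)}(\theta^i)^2.
$$

The walls and the radiation are at rest in these coordinates.

This family contains gravitational waves of finite wavelength. For type VII$_0$, choose $\theta^3=dz$ and

$$
e^{-\chi_b/2}\theta^1+ie^{\chi_b/2}\theta^2=e^{ikz/2}(dx+i\,dy).
$$

The spacetime is then a circularly polarized standing wave, of wavenumber $k$ and amplitude $\chi=\chi_b+\beta_1-\beta_2$. The reference metric carries a wave of amplitude $\chi_b$.

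Let $-2K(\beta)/a^2$ be the scalar curvature of the slices. The traceless part of their Ricci tensor is $\nabla_\beta K/a^2$, so $S_b\equiv\nabla_\beta K(0)$ is that of $b$. For diagonal class A metrics the momentum constraint and the off-diagonal equations hold identically [13]. The remaining Einstein equations are

$$
\mathcal E\equiv aH^2=W+\tfrac16\mathcal E|D\beta|^2+\frac K{3a}+\tfrac13a\rho_r, \tag{18}
$$

$$
D^2\beta+(3-\epsilon)D\beta=-\frac{3\nabla_\beta W+e^{-N}\nabla_\beta K}{\mathcal E}, \tag{19}
$$

where $\rho_r\propto a^{-4}$, and now $\epsilon=\frac12-\frac12D\ln\mathcal E$.

The scalar curvature is nonpositive except in type IX, where at fixed volume it is largest for the round metric [9]. Thus $K\ge-K_0$, with $K_0=0$ except in type IX. We assume only that initially $H>0$ and $3a>K_0$. The argument that follows is modelled on Wald's no-hair theorem [9].

Eq. (18) gives $\mathcal E\ge1-K_0/(3a)$, so $\mathcal E$ is bounded away from zero and the expansion never stops. Differentiating Eq. (18) and using Eq. (19),

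$$
D\Big(\mathcal E+\frac{K_0}{3a}\Big)=-\tfrac56\mathcal E|D\beta|^2-\frac{K+K_0}{3a}-a\rho_r\le0. \tag{20}
$$

The decreasing quantity is at least $W+\frac16\mathcal E|D\beta|^2$. Hence $\mathcal E$, $\beta$ and $D\beta$ are bounded, the solution exists for all future time, and $a\to\infty$.

Eq. (20) also gives $\int|D\beta|^2dN<\infty$. Since $D^2\beta$ is bounded by Eq. (19), it follows that $D\beta\to0$. Integrating Eq. (19) over $[N,N+1]$ now shows that $\nabla_\beta W\to0$. The only critical point of $W$ is the origin, so $\beta\to0$.

To find the rate, let $Y=(\beta,D\beta)$. By Eqs. (18) and (20), both $\mathcal E-1$ and $\epsilon-\frac12$ are $O(|Y|^2+e^{-N})$. Therefore

$$
D^2\beta+\tfrac52D\beta+\tfrac85\beta=-e^{-N}S_b+O\big(|Y|^2+e^{-2N}\big).
$$

Because $Y\to0$, the quadratic term is eventually an arbitrarily small multiple of $|Y|$. Since $\frac54>1$, Gronwall's inequality gives $Y=O(e^{-N})$. The remainder is then $O(e^{-2N})$, and Eq. (15) yields

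$$
\beta=-10\,e^{-N}S_b+O(e^{-5N/4}). \tag{21}
$$

Thus $g/a^2\to b$. In particular, a wave of any wavelength and any initial amplitude ends with $\chi=\chi_b$. A cosmological constant would instead freeze the geometry at a value that depends on the initial data.

As a check, the linearized traceless Ricci tensor of $b$ is $\frac12k^2(h_b)_{ij}+(\partial_i\partial_j-\frac13\delta_{ij}\nabla^2)\zeta_b$. Inserting it in Eq. (21) and using Eq. (9) gives $h-h_b=-10q^2h_b$ and $s=\frac{10}3q^2\zeta_b$. These agree with Eqs. (16) and (17).

## 5. Observables after the Domain Wall Era

### 5.1 Late-time Power Spectra at Large Scales

At $q=0$, Eq. (12) shows that $\zeta_r-\zeta_w$ is constant and that $Ds=X$. Differentiating Eq. (11) with the help of Eqs. (5) and (13) gives $DX=-(3-\epsilon)X-\frac85\Omega s$. So $s$ obeys

$$
\Big[D(D+1)+e^{3N}\big(D^2+\tfrac52D+\tfrac85\big)\Big]s=0, \tag{22}
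$$

and $h-h_b$ obeys the same equation.

This is the hypergeometric equation in the variable $-e^{3N}$. The solution that is constant deep in the radiation era is ${}_2F_1(\alpha,\bar\alpha;\frac43;-e^{3N})$, with $\alpha=\frac5{12}+\frac i3\omega$. Eq. (14) instructs us to apply $1+D$, which lowers the third parameter by one. We obtain

$$
T(N_{dw})={}_2F_1\big(\alpha,\bar\alpha;\tfrac13;-e^{3N_{dw}}\big). \tag{23}
$$

Using $\epsilon_r/\epsilon=4/(4+e^{3N})$, and labelling the early constant values by "in",

$$
\boxed{\begin{aligned}
h_0&=h_b+T\,(h^{\rm in}-h_b),\\
\zeta_0&=\zeta_b+T\,(\zeta_w^{\rm in}-\zeta_b)+\frac{4\,(\zeta_r^{\rm in}-\zeta_w^{\rm in})}{4+e^{3N_{dw}}}.
\end{aligned}} \tag{24}
$$

For a long wall era, the connection formula for ${}_2F_1$ gives

$$
T\simeq2\,\mathrm{Re}\left[\frac{\Gamma(\frac13)\Gamma(\bar\alpha-\alpha)}{\Gamma(\bar\alpha)\Gamma(\frac13-\alpha)}e^{-3\alpha N_{dw}}\right]\approx2.0\,e^{-\frac54N_{dw}}\cos(\omega N_{dw}+1.0). \tag{25}
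$$

The case treated in [1] is $\zeta_b=h_b=0$ with $\zeta^{\rm in}_r=\zeta^{\rm in}_w$. Both spectra are then multiplied by $T^2$, whose envelope is about $4\,e^{-5N_{dw}/2}$. The envelope of Eq. (1) is $529\,e^{-5N_{dw}/2}$.

Most of this difference comes from the matching at the decay. The mode that survives in the radiation era is $\zeta+\zeta'/\mathcal H$. Eq. (1) results from using $\zeta+\tau\zeta'$ with the wall-era value $\tau=-2/\mathcal H$. The correct combination changes $89/\sqrt{15}$ to $-7/\sqrt{15}$, which brings the sudden approximation close to Eq. (25).

### 5.2 Late-time Tensor Spectrum at All Scales

Now consider a network that is unstrained when it freezes, and a mode that is outside the horizon at that time. Precisely, we assume

$$
k\le k_f,\qquad h=h_b=h_*,\qquad |h'|\le\mathcal H|h_*|\qquad\text{at }a=a_f. \tag{26}
$$

Let $\eta=\int_a^\infty da/\sqrt{1+a^3}$ be the conformal time that would remain if the walls never decayed, and let $x=k\eta$. During wall dominance $a\simeq4/\eta^2$ and $\mathcal H\simeq2/\eta$. With these replacements, and $h=h_*F(x)$, Eq. (10) becomes

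$$
F_{xx}-\frac4xF_x+F+\frac{32}{5x^2}(F-1)=0. \tag{27}
$$

We need its non-oscillating solution, which is of Lommel type. Define

$$
f(\xi)=\xi\;{}_2F_1\big(\tfrac54+i\omega,\tfrac54-i\omega;\tfrac32;-\xi^2\big)=\xi-\tfrac{16}{15}\xi^3+\dots
$$

This function solves $[(1+\xi^2)f]_{\xi\xi}=-\frac25f$. The combination $(1+\xi^2)f_\xi^2+\frac{12}5f^2$ equals one at $\xi=0$ and has derivative $-6\xi f_\xi^2$. Hence $|f|\le\operatorname{arcsinh}\xi<\xi$ for $\xi>0$.

The Laplace transform $L(x)$ of $f$ therefore exists, and it satisfies $x^2(L+L_{xx})+\frac25L=1$. This is exactly Eq. (27) for $F=1-x^2L$. We thus define

$$
F(x)=x^2\int_0^\infty e^{-x\xi}\,[\xi-f(\xi)]\,d\xi,\qquad G(x)=\Big(F-\frac x2F_x\Big)^2+\frac{x^2}4F^2. \tag{28}
$$

The function $G$ is the amplitude (14) evaluated on $F$.

Since $0<\xi-f\le C\min(\xi,\xi^3)$ for some constant $C$, we have

$$
F>0,\qquad F+|xF_x|\le\frac C{1+x^2}. \tag{29}
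$$

As $x\to0$, the bound on $|f|$ gives $F\to1$ and $xF_x\to0$, so $G\to1$. As $x\to\infty$, the cubic term of $f$ gives $F\simeq32/(5x^2)$, so $G\simeq256/(25x^2)$.

Appendix A compares $h_*F$ with the true solution on the exact background (4). Define $k_{rh}=2/\eta(N_{dw})$, which equals $\mathcal H$ at the decay up to a relative $O(e^{-3N_{dw}})$. The result is

$$
\boxed{\;\left|\,\Big|\frac{h_0}{h_*}\Big|-\sqrt{G\Big(\frac{2k}{k_{rh}}\Big)}\,\right|\le C\,e^{-\frac32N_{dw}}\sqrt{1+\frac{e^{N_{dw}}}{1+k^2}}\;} \tag{30}
$$

with $C$ independent of $k$, $a_f$ and $N_{dw}$. This implies Eq. (3).

To see the size of the effect, compare with a medium that has the same expansion history and no rigidity. A mode with $1\ll k\ll k_{rh}$ enters the horizon at $a\sim1/k$ and leaves it at $a\sim k^2$, and its amplitude falls as $1/a$ in between. This standard estimate, also used in [10], gives the middle column below.

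| Band (with $k\le k_f$) | $h_0^2/h_*^2$ without rigidity | $h_0^2/h_*^2$ from Eq. (30) |
|---|---|---|
| $k\ll1$ | $1$ | $1$ |
| $1\ll k\ll k_{rh}$ | $\sim k^{-6}$ | $1$ |
| $k_{rh}\ll k\ll e^{3N_{dw}/2}k_{rh}$ | $\sim e^{-3N_{dw}}$ | $\frac{64}{25}(k_{rh}/k)^2$ |

Near $k_{rh}\simeq e^{N_{dw}/2}$ the gain in power is of order $e^{3N_{dw}}$. Physically, the wave is recorded in the orientations of the walls. Once the wave has redshifted away, the network is left strained. When the network dominates, its stress pulls the metric back to the recorded shape.

The restored band extends to $k_{rh}$ if $k_f\gtrsim k_{rh}$. This requires the walls to carry a fraction $\lesssim e^{-3N_{dw}/2}$ of the energy when they freeze. For $N_{dw}=4$ a fraction $10^{-3}$ is enough, and the gain is of order $10^5$.

## 6. Origin of the Network and the Scale of Inflation

The values of $\zeta_b$ and $h_b$ depend on when the network formed. Within one Hubble patch, an adiabatic mode far outside the horizon is a constant linear change of coordinates [14]. Local formation and coarsening therefore leave the walls isotropic in the physical metric, as in [2, 5].

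For such a mode, $h_b=h^{\rm in}$ and $\zeta_b=\zeta_w^{\rm in}=\zeta_r^{\rm in}$, and Eq. (24) gives no suppression. This applies to the hybrid inflation model of [1], whose walls form at the end of inflation.

Suppression of the pivot mode $k_*=0.05\ {\rm Mpc}^{-1}$ thus requires a network that already existed when this mode left the horizon. As in [1], we take the mode to stay outside the horizon until after the walls decay.

Suppose the network forms during inflation, at scale factor $a_1$, with physical spacing $L_1\ge M_p^{-1}$. Coarsening can only increase the comoving spacing, and that spacing must still be below the horizon at the decay. Hence $L_1/a_1<1/k_{rh}$, and

$$
\frac{k_*}{a_1H_i}<\frac{k_*}{k_{rh}}\frac{M_p}{H_i}\lesssim\frac{3\times10^{12}\ {\rm GeV}}{H_i}. \tag{31}
$$

The last step uses $k_{rh}\gtrsim4\times10^4\ {\rm Mpc}^{-1}$, which follows from the nucleosynthesis bound of about 4 MeV on the reheating temperature [15].

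The limit $r<0.036$ on the tensor-to-scalar ratio [16] corresponds to $H_i<4.7\times10^{13}$ GeV in the standard cosmology. If $H_i$ were larger, Eq. (31) would place the pivot mode at least fifteen times outside the horizon when the walls form, even for Planckian spacing. Its tensor amplitude would then survive, up to gradient corrections of relative order $15^{-2}$, and violate the limit. Under the assumptions of Section 2.3, the usual bound on $H_i$ therefore stands.

## 7. Conclusion

A domain wall era damps the difference between the spatial metric and the reference metric of the network. We have shown this for linear modes of every wavelength, and for arbitrary amplitudes in diagonal Bianchi class A spacetimes. For a flat reference metric, the law extends the suppression found in [1] and corrects its coefficient. For a network that freezes early and unstrained, it restores the primordial tensor spectrum up to $k_{rh}$, with a $k^{-2}$ tail beyond.

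Three limitations remain. The nonlinear result does not cover general inhomogeneous data. The scalar result is proved at each fixed $k$, and only the tensor estimate is uniform. Finally, frustration is an assumption, as it is in [1]. The networks simulated in [17] keep coarsening while subdominant. Such a network would freeze no earlier than $a_f\sim1$, so it would leave large scales unchanged and have no extended restored band.

## Appendix A. Uniform Error Estimate

Throughout, $C$ denotes constants independent of $k$, $a_f$ and $N_{dw}$, and $\kappa^2\equiv1+k^2$. The variable $\eta$ ranges over a finite interval $(0,\eta_{\max})$, with $d\eta=-d\tau$.

Let $u=a\,[h/h_*-F(k\eta)]$. Using $a''/a=\frac32a$ in Eq. (10), together with Eq. (27), we get

$$
u''+\Big(k^2+\frac a{10}\Big)u=m+j,
$$

$$
m=\tfrac85a\Big(a-\frac4{\eta^2}\Big),\qquad j=\frac{2a}\eta\Big(\mathcal H-\frac2\eta\Big)xF_x-mF.
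$$

Inverting $\eta=2a^{-1/2}(1-a^{-3}/14+\dots)$ gives $a=4\eta^{-2}(1-\eta^6/448+\dots)$, a convergent series in $\eta^6$ near zero. At the other end of the interval, $a$ is smooth and $a\mathcal H=\sqrt{1+a^3}$ is bounded. It follows that $m$, $m'$, $m''$ and $am$ are bounded on the whole interval, and that both coefficients in $j$ are at most $C\eta^2$. By Eq. (29),

$$
|j|\le\frac{C\eta^2}{1+k^2\eta^2}\le\frac C{\kappa^2}.
$$

Set $z=u-m/\kappa^2$ and $\Lambda^2=\kappa^2+a/10$. Then

$$
z''+\Lambda^2z=z+J,\qquad J=j+\frac{m-m''-am/10}{\kappa^2},\qquad |J|\le\frac C{\kappa^2}.
$$

Since $\Lambda\ge1$ and $\Lambda$ increases with time, the quantity $Q=(z^2+z'^2/\Lambda^2)^{1/2}$ obeys $Q'\le Q+|J|$.

At the initial time, Eq. (26) gives $ka_f\le\sqrt2$, so $a_f\le\sqrt3/\kappa$ and $|u|\le C/\kappa$. At the same time,

$$
u'=a\mathcal H(1-F)+\frac{ah'}{h_*}+\frac a\eta\,xF_x
$$

is bounded by $C$, because $a_f\le1$ keeps $\eta$ away from zero. Thus $Q\le C/\kappa$ initially. The total conformal time is at most $\eta_{\max}$, so Gronwall's inequality gives $Q\le C/\kappa$ at all later times. Therefore

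$$
\big(u'^2+k^2u^2\big)^{1/2}\le C\Lambda/\kappa. \tag{32}
$$

By Eq. (14), $|h_0|$ is the Euclidean norm of $\big((ah)',\,kah\big)/(a\mathcal H)$. The triangle inequality and Eq. (32) give

$$
\left|\,\Big|\frac{h_0}{h_*}\Big|-\sqrt{(F-qF_x)^2+q^2F^2}\,\right|\le\frac{C\Lambda}{\kappa\sqrt{1+a^3}}.
$$

For $a\ge1$ we have $q=\frac x2[1+O(a^{-3})]$, while $xF$ and $xF_x$ are bounded by Eq. (29). The square root on the left therefore differs from $\sqrt{G(x)}$ by at most $Ca^{-3}$. Setting $a=e^{N_{dw}}$ proves Eq. (30).

## References

1. C. Faroughy, *Cosmological Perturbations in a Universe with a Domain Wall Era*, arXiv:1812.02344.
2. M. Bucher and D. N. Spergel, Phys. Rev. D **60**, 043505 (1999), astro-ph/9812022.
3. R. A. Battye and A. Moss, Phys. Rev. D **76**, 023005 (2007), astro-ph/0703744.
4. R. A. Battye, B. Carter, E. Chachoua and A. Moss, Phys. Rev. D **72**, 023503 (2005).
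5. V. Balek and M. Škovran, arXiv:1401.7004.
6. M. Škovran, arXiv:1401.5985.
7. M. Sitwell and K. Sigurdson, arXiv:1306.5762.
8. S. Calogero and J. M. Heinzle, arXiv:0706.3823 and arXiv:0809.1008.
9. R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
10. S. Hong, S. M. Lee and Q. Liang, arXiv:2504.02462.
11. S. Ramazanov and Z.-M. Zeng, arXiv:2611.05504.
12. N. Deruelle and V. F. Mukhanov, Phys. Rev. D **52**, 5549 (1995).
13. G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. **12**, 108 (1969).
14. S. Weinberg, Phys. Rev. D **67**, 123504 (2003).
15. P. F. de Salas et al., Phys. Rev. D **92**, 123534 (2015).
16. BICEP/Keck Collaboration, Phys. Rev. Lett. **127**, 151301 (2021).
17. P. P. Avelino et al., Phys. Rev. D **78**, 103508 (2008).
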